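\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lv}{\mathbf{L}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\me}{\operatorname{meas}}
\newcommand{\Phrand}{\Phi_T^{\mathrm{rand}}}
\newcommand{\Phhat}{\widehat{\Phi}_T}
\newcommand{\Phrhat}{\widehat{\Phi}_T^{\mathrm{rand}}}

\begin{document}

\title[A short proof of the discrepancy bound]{A short proof of the discrepancy
bound for $L$-functions near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

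\begin{abstract}
Y.~Lee bounded the discrepancy between the joint distribution of $L$-functions
at $\frac12+\frac1{G(T)}+it$, $t\in[T,2T]$, and that of their random Euler
products, for $\log\log T\le G(T)\le \log T/(\log\log T)^2$. We give a short
proof of this theorem in the whole range and under the same hypotheses. One
contour shift replaces the Selberg--Tsang method, and no moment or large
deviation estimate for $\log L(\sigma+it)$ is needed. The resulting bound is
smaller than Lee's by a factor $\sqrt{\log\log T}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X(p)$, for $p$ prime, be independent random variables, each uniform on the
unit circle, and extend $\X$ completely multiplicatively to the positive
integers. For $\sigma>\frac12$ the values of $\zeta(\sigma+it)$ are modelled by
the almost surely convergent product
$\zeta(\sigma,\X)=\prod_p(1-\X(p)p^{-\sigma})^{-1}$. The accuracy of the model
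at height $T$ is measured by the discrepancy
\[
 \D_\zeta(\sigma):=\sup_{\R}\Big|\frac1T\me\{t\in[T,2T]:\log\zeta(\sigma+it)\in\R\}
 -\PP\big(\log\zeta(\sigma,\X)\in\R\big)\Big| .
\]
Here and below $\R$ denotes a \emph{box}, that is, a product of intervals, which
need not be bounded.

For fixed $\frac12<\sigma<1$, Harman and Matsumoto \cite{HM} bounded
$\D_\zeta(\sigma)$ by a negative power of $\log T$, and Lamzouri, Lester and
Radziwi\l\l\ \cite{LLR} obtained $\D_\zeta(\sigma)\ll(\log T)^{-\sigma}$. Ha and
Lee \cite{HL} saved a power of $\log T$ on the moving line
\[
 \sigma_T:=\frac12+\frac1{G(T)}
\]
when $G(T)\le(\log T)^\theta$ with $\theta<\frac12$. Lee \cite{Lee} reached the
range
\begin{equation}\label{range}
 \log\log T\le G(T)\le\frac{\log T}{(\log\log T)^2},
\end{equation}
with the bound $\sqrt{G(T)}\log\log T/\sqrt{\log T}$. Our purpose is to give a
simple proof of this result. It comes out in a slightly stronger form.

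\begin{thm}\label{thm zeta}
For large $T$ and $G(T)$ as in \eqref{range},
\[
 \D_\zeta(\sigma_T)\ll\sqrt{\frac{G(T)\log\log T}{\log T}} .
\]
\end{thm}

The main theorem of \cite{Lee} concerns several $L$-functions $L_1,\dots,L_J$ at
once. Its hypotheses, required for each $j\le J$, are as follows.
\begin{enumerate}
\item[A1:] (Euler product) There is $0\le\eta<\frac12$ such that
$L_j(s)=\prod_p\prod_{i=1}^d(1-\alpha_{j,i}(p)p^{-s})^{-1}$ for $\re s>1$, with
$|\alpha_{j,i}(p)|\le p^\eta$. Thus $\log L_j(s)=\sum_n\beta_j(n)n^{-s}$, where
$\beta_j(p^r)=\frac1r\sum_i\alpha_{j,i}(p)^r$ and $\beta_j$ vanishes off the
prime powers.
\item[A2:] (Analytic continuation) For some integer $m\ge0$, the function
$(s-1)^mL_j(s)$ is entire and of finite order.
\item[A3:] (Functional equation) The function
$\Lambda_j(s)=L_j(s)Q^s\prod_{\ell=1}^k\Gamma(\lambda_\ell s+\mu_\ell)$ satisfies
$\Lambda_j(s)=\omega\overline{\Lambda_j(1-\bar s)}$. The parameters do not
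depend on $j$, and $|\omega|=1$, $Q>0$, $\lambda_\ell>0$, $\re\mu_\ell\ge0$.
\item[A4:] (Ramanujan hypothesis on average)
$\sum_{p\le x}\sum_i|\alpha_{j,i}(p)|^2\ll_\epsilon x^{1+\epsilon}$ for all
$\epsilon>0$.
\item[A5:] (Zero density hypothesis) For some $\kappa>0$, and uniformly for
$\sigma\ge\frac12$, the function $L_j$ has $O(T^{1-\kappa(\sigma-1/2)}\log T)$
zeros with $\re s\ge\sigma$ and $0\le\im s\le T$.
\item[A6:] (Selberg orthogonality) There are constants $\xi_j>0$ and $c_{j,k}$
such that, for $k\le J$,
\[
 \sum_{p\le x}\frac{\beta_j(p)\overline{\beta_k(p)}}p
 =\mathbf 1_{j=k}\,\xi_j\log\log x+c_{j,k}+O\Big(\frac1{\log x}\Big).
\]
\end{enumerate}
They hold for $\zeta$, where A5 is Selberg's density theorem
\cite[Theorem 9.19(C)]{Ti}.

As usual, $\log L_j$ is continued from the right along horizontal lines. Its
model is
\[
 \log L_j(\sigma,\X)=\sum_p\sum_{r\ge1}\frac{\beta_j(p^r)\X(p)^r}{p^{r\sigma}},
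\]
which converges almost surely and in mean square for $\sigma>\frac12$. Put
\[
 \Lv=(\log|L_1|,\dots,\log|L_J|,\arg L_1,\dots,\arg L_J).
\]
Let $\Phi_T$ be the law of $\Lv(\sigma_T+it)$ for $t$ uniform in $[T,2T]$, let
$\Phrand$ be the law of $\Lv(\sigma_T,\X)$, and set
\[
 \D(\sigma_T):=\sup_{\R\subset\mathbb R^{2J}}|\Phi_T(\R)-\Phrand(\R)| .
\]
The next theorem contains both Theorem \ref{thm zeta} and
\cite[Theorem 1.2]{Lee}.

\begin{thm}\label{thm main}
Suppose that $L_1,\dots,L_J$ satisfy A1--A6. For large $T$ and $G(T)$ as in
\eqref{range},
\[
 \D(\sigma_T)\ll\sqrt{\frac{G(T)\log\log T}{\log T}} .
\]
\end{thm}

Lamzouri and Lee \cite[Theorem 2.3]{LL} had earlier proved the bound of
\cite{Lee} for $G(T)\le\sqrt{\log T}/\log\log T$. They approximate $\log L_j$ by
its Dirichlet series cut off sharply at $Y$, where
$\log Y\asymp G(T)\log\log T$. With a sharp cutoff, Perron's formula calls for a
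zero-free region whose height is a power of $Y$, and A5 stops supplying such
regions when $G(T)$ is about $\sqrt{\log T}$. Lee passes this barrier by adapting
the method of Selberg and Tsang to estimate moments of $\log L_j$, which takes up
most of \cite{Lee}. Selberg's method is also the basis of the recent discrepancy
bound of Lamzouri and Nath \cite{LN} for $L'/L(\sigma,\chi_d)$ near $\frac12$.

We use instead the fact that the barrier is caused by the cutoff alone. With the
weight $e^{-n/Y}$, a zero-free region of height $O(\log T)$ is enough, and A5
provides one for almost all $t$ throughout \eqref{range}. The second
simplification is a smoothing inequality which requires a density bound and a
tail bound only for the random model. It removes the large deviation estimates
for $\log L_j(\sigma_T+it)$, as well as the Beurling--Selberg functions. No
result of \cite{Lee} or \cite{LL} is used.

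The tools themselves are not new. The contour argument goes back to Littlewood
(see \cite[Chapter XIV]{Ti}), and its combination with zero density estimates is
familiar from Granville and Soundararajan \cite{GS}. Ouimet
\cite[Lemmas 3.5 and 3.6]{Ou} has recently used a smoothed approximation of the
same kind for $\log\zeta$ near the critical line, in a different problem. The
comparison of Fourier transforms through moments, and the estimation of the
model's Fourier transform prime by prime, follow the plan of \cite{LLR,LL,Lee}.
Lemma \ref{lem smooth} is Esseen's smoothing argument \cite{Es} carried out for
boxes. See \cite{HK} for another multidimensional version, and Mine \cite{Mi} for
an earlier use of such inequalities for $L$-functions.

\section{Approximation of $\log L$}

From now on $T$ is large, \eqref{range} holds, and constants may depend on
$L_1,\dots,L_J$. We write
\[
 G=G(T),\qquad \delta=\frac1G,\qquad \sigma=\frac12+\delta,\qquad
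 Y=(\log T)^{(8J+8)G}.
\]
Then $Y^{-\delta/2}=(\log T)^{-4J-4}$, and $Y=T^{o(1)}$ by \eqref{range}. Let
$g(n)=e^{-n/Y}$ for $n\le Y^2$ and $g(n)=0$ for $n>Y^2$. We denote by $L$ any one
of the $L_j$, and by $\beta$ the corresponding $\beta_j$. Note that
$|\beta(n)|\le d\sqrt n$ by A1. The aim of this section is the following result.

\begin{thm}\label{thm approx}
For all $t\in[T,2T]$ outside a set of measure $O(T(\log T)^{-4J})$,
\begin{equation}\label{approx t}
 \log L(\sigma+it)=\sum_n\frac{\beta(n)g(n)}{n^{\sigma+it}}
 +O\big((\log T)^{-4J-1}\big).
\end{equation}
For the random model,
\begin{equation}\label{approx X}
 \E\Big|\log L(\sigma,\X)-\sum_n\frac{\beta(n)g(n)\X(n)}{n^{\sigma}}\Big|
 \ll(\log T)^{-4J-1}.
\end{equation}
\end{thm}

\subsection{Lemmas}
The first lemma collects the upper bounds that we need for the coefficients.

\begin{lem}\label{lem coeff}
Let $b_p=\sum_{j\le J}\sum_{r\ge1}|\beta_j(p^r)|p^{-r/2}$. Then
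$b_p\ll p^{\eta-1/2}$ and
\[
 \sum_n\frac{|\beta(n)|^2}{n^{1+\delta}}\le\sum_p\frac{b_p^2}{p^{\delta}}\ll\log G .
\]
\end{lem}

\begin{proof}
We have $|\alpha_{j,i}(p)|p^{-1/2}\le p^{\eta-1/2}\le2^{\eta-1/2}<1$. Summing
geometric series, we find that $b_p\ll p^{\eta-1/2}$, and that the terms with
$r\ge2$ contribute to $b_p$ an amount
$e_p\ll\sum_{j,i}|\alpha_{j,i}(p)|^2/p\ll p^{2\eta-1}$. Hence
$\sum_pe_p^2\ll\sum_p\sum_{j,i}|\alpha_{j,i}(p)|^2p^{2\eta-2}\ll1$ by A4. Using
A6 for the terms with $r=1$, we get $\sum_{p\le x}b_p^2\ll\log(2+\log x)$ for
$x\ge1$. Therefore
\[
 \sum_p\frac{b_p^2}{p^\delta}=\int_0^\infty\Big(\sum_{p\le e^{Gv}}b_p^2\Big)e^{-v}\,dv
 \ll\int_0^\infty\log(2+Gv)e^{-v}\,dv\ll\log G .
\]
The remaining inequality follows by grouping the powers of each prime.
\end{proof}

The zeros of $L$ enter only through the second lemma.

\begin{lem}\label{lem strip}
For all $t\in[T,2T]$ outside a set of measure $O(T(\log T)^{-4J})$, the function
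$\log L(z)$ is analytic and $O(G\log T)$ on the half-strip
$\re z\ge\frac12+\frac\delta2$, $|\im z-t|\le\log T$.
\end{lem}

\begin{proof}
Discard those $t$ for which $L$ has a zero in the larger half-strip
\[
 S_t=\{z:\re z\ge\tfrac12+\tfrac\delta4,\ |\im z-t|\le2\log T\}.
\]
By A5 and \eqref{range}, the discarded set has measure
\[
 \ll T^{1-\kappa\delta/4}(\log T)^2\le T(\log T)^2e^{-\kappa(\log\log T)^2/4}
 \ll T(\log T)^{-4J}.
\]
For every other $t$, the function $\log L$ is analytic on $S_t$.

For $\re z\ge2$ the Dirichlet series gives $\log L(z)\ll1$. By A3 and Stirling's
formula, $L$ then has polynomial growth on $\re z=-1$. So A2 and the
Phragm\'en--Lindel\"of principle give $\re\log L(z)\le C\log T$ on $S_t$, for
some constant $C>0$. The Borel--Carath\'eodory inequality states that if $f$ is
analytic on $|z-z_0|\le R$ and $\re f\le U$ there, with $U\ge0$, then
\[
 |f(z)|\le\frac{2R\,(U+|f(z_0)|)}{R-r}\qquad(|z-z_0|\le r<R).
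\]
The lemma follows on taking $f=\log L$, $R=\frac32-\frac\delta4$,
$r=\frac32-\frac\delta2$ and $z_0=2+iv$ with $|v-t|\le\log T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm approx}}
Let $s=\sigma+it$, with $t$ outside the exceptional set of Lemma \ref{lem strip}.
By Mellin inversion,
\[
 \sum_{n}\frac{\beta(n)}{n^s}e^{-n/Y}
 =\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\log L(s+w)\,\Gamma(w)Y^w\,dw .
\]
The terms with $n>Y^2$ contribute $O(Ye^{-Y})$, which is negligible. Replace the
part of the path with $|\im w|\le\log T$ by the other three sides of the
rectangle $-\frac\delta2\le\re w\le2$, $|\im w|\le\log T$. The only pole crossed
is $w=0$, with residue $\log L(s)$. On the whole new path we have
$\log L(s+w)\ll G\log T$, and $\Gamma(w)\ll Ge^{-|\im w|}$ by Stirling's formula.
Moreover $|Y^w|=Y^{-\delta/2}$ on the left side of the rectangle, while
$|Y^w|\le Y^2$ and $|\im w|\ge\log T$ on the rest of the path. So the new
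integral is
\[
 \ll G^2\log T\,\big(Y^{-\delta/2}+Y^2/T\big)\ll(\log T)^{-4J-1},
\]
which proves \eqref{approx t}.

For \eqref{approx X}, note that $0\le1-g(n)\le\min(1,n/Y)\le(n/Y)^{\delta/2}$.
The $\X(n)$ are orthonormal, so by Lemma \ref{lem coeff} the mean square of the
difference in \eqref{approx X} is
\[
 \sum_n\frac{|\beta(n)|^2(1-g(n))^2}{n^{1+2\delta}}
 \le Y^{-\delta}\sum_n\frac{|\beta(n)|^2}{n^{1+\delta}}\ll Y^{-\delta}\log G .
\]
The Cauchy--Schwarz inequality finishes the proof. \qed

\section{Discrepancy}

For a probability measure $\mu$ on $\mathbb R^q$ let
$\widehat\mu(\ub)=\int e^{i\ub\cdot\vb}\,d\mu(\vb)$, and let $\|\cdot\|$ be the
maximum norm. Put $K=\lfloor\log T/(20\log Y)\rfloor$. By \eqref{range},
\begin{equation}\label{K}
 K\asymp\frac{\log T}{G\log\log T},\qquad \log G\le\log\log T\ll K\le\log T .
\end{equation}
Theorem \ref{thm main} thus asserts that $\D(\sigma_T)\ll K^{-1/2}$. We begin by
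comparing Fourier transforms.

\begin{pro}\label{pro fourier}
There is a constant $0<c\le1$ such that, with $M=c\sqrt{K/\log G}$,
\[
 \Phhat(\ub)-\Phrhat(\ub)\ll K^{-4J}\qquad(\|\ub\|\le M).
\]
\end{pro}

\begin{proof}
Write $\ub=(x_1,\dots,x_J,y_1,\dots,y_J)$ and
$a(n)=g(n)n^{-\sigma}\sum_j(x_j-iy_j)\beta_j(n)$, and put
\[
 P(t)=\re\sum_{n\le Y^2}a(n)n^{-it},\qquad P(\X)=\re\sum_{n\le Y^2}a(n)\X(n).
\]
We have $\ub\cdot\Lv=\re\sum_j(x_j-iy_j)\log L_j$ and $M\le\log T$. Since
$e^{ix}$ is bounded and Lipschitz on $\mathbb R$, Theorem \ref{thm approx} gives
\begin{equation}\label{reduce}
 \Phhat(\ub)-\Phrhat(\ub)=\frac1T\int_T^{2T}e^{iP(t)}\,dt-\E e^{iP(\X)}
 +O\big((\log T)^{-4J}\big).
\end{equation}

Next we match moments. As $\sum_n|a(n)|\le2JdMY^2\le Y^3$, we can expand
\[
 P(t)^k=\sum_{m,n\le Y^{2k}}A_{m,n}\Big(\frac mn\Big)^{it},\qquad
 P(\X)^k=\sum_{m,n\le Y^{2k}}A_{m,n}\overline{\X(m)}\X(n),
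\]
with the same coefficients in both sums and $\sum|A_{m,n}|\le Y^{3k}$. The terms
with $m=n$ agree. If $m\ne n$, then $\E\,\overline{\X(m)}\X(n)=0$ and
$|\log(m/n)|\ge Y^{-2k}$. Hence
\[
 \Big|\frac1T\int_T^{2T}P(t)^k\,dt-\E P(\X)^k\Big|\le\frac{2Y^{5k}}T
 \le\frac2{\sqrt T}\qquad(0\le k\le2K).
\]
Now apply $|e^{ix}-\sum_{k<2K}(ix)^k/k!|\le x^{2K}/(2K)!$ to $x=P(t)$ and to
$x=P(\X)$. This yields
\begin{equation}\label{taylor}
 \frac1T\int_T^{2T}e^{iP(t)}\,dt-\E e^{iP(\X)}
 \ll\frac{\E P(\X)^{2K}}{(2K)!}+\frac1{\sqrt T}.
\end{equation}

A real random variable $Z$ with $\E Z=0$ and $|Z|\le b$ satisfies
$\E e^{\pm2Z}\le\cosh2b\le e^{2b^2}$ by convexity (Hoeffding's lemma). Grouping
the powers of each prime $p$, we see that $P(\X)$ is a sum of independent
variables of this kind, with $b=2Mb_pp^{-\delta}$. By Lemma \ref{lem coeff},
\[
 4^K\,\frac{\E P(\X)^{2K}}{(2K)!}\le\E\cosh\big(2P(\X)\big)
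 \le\exp\Big(8M^2\sum_p\frac{b_p^2}{p^{2\delta}}\Big)\le2^K
\]
if $c$ is small enough. So \eqref{taylor} is $O(2^{-K}+T^{-1/2})$, and the
proposition follows from \eqref{reduce} and $K\le\log T$.
\end{proof}

To pass from Fourier transforms to boxes we need two lemmas. The first says that
the model puts little mass near the faces of a box.

\begin{lem}\label{lem density}
Each coordinate of $\Lv(\sigma,\X)$ has a density which is $O(1/\sqrt{\log G})$.
\end{lem}

\begin{proof}
A coordinate has the form $Z=\sum_pZ_p$, where $Z_p$ is the real or the imaginary
part of $\sum_r\beta(p^r)\X(p)^rp^{-r\sigma}$. The $Z_p$ are independent, with
$\E Z_p=0$, $|Z_p|\le b_p$ and
$\E Z_p^2=\frac12\sum_r|\beta(p^r)|^2p^{-2r\sigma}$. If $u$ is real and
$|u|b_p\le1$, Taylor's formula gives
\[
 |\E e^{iuZ_p}|\le1-\frac{u^2}2\E Z_p^2+\frac{u^2}6\E Z_p^2
 \le\exp\Big(-\frac{u^2|\beta(p)|^2}{6p^{1+2\delta}}\Big).
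\]
Let $y=\max(|u|,G)^{4/(1-2\eta)}$. For $p>y$ we have $|u|b_p\ll1/G$ by Lemma
\ref{lem coeff}, so this bound applies. We use it for $y<p\le y^2e^G$, where
$p^{-2\delta}\ge e^{-2}y^{-4\delta}$. By A6 there is a constant $c_1>0$ such that
\[
 |\E e^{iuZ}|\le\exp\Big(-c_1u^2y^{-4\delta}\log\Big(2+\frac G{\log y}\Big)\Big).
\]
Recall that $G$ is large. If $|u|\le G$, then $y^{-4\delta}\gg1$ and
$\log(2+G/\log y)\gg\log G$. If $|u|>G$, then $y^{-4\delta}\ge1/|u|$. So for some
constant $c_2>0$,
\[
 \int_{\mathbb R}|\E e^{iuZ}|\,du\le\int_{|u|\le G}e^{-c_2u^2\log G}\,du
 +\int_{|u|>G}e^{-c_2|u|}\,du\ll\frac1{\sqrt{\log G}},
\]
and the lemma follows by Fourier inversion.
\end{proof}

The second lemma is the smoothing inequality. It assumes nothing about the tails
of $\mu$.

\begin{lem}\label{lem smooth}
Let $\mu,\nu$ be probability measures on $\mathbb R^q$, and let $M,B>0$. Suppose
that each one-dimensional marginal of $\nu$ has a density bounded by $\rho$, and
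that $|\widehat\mu(\ub)-\widehat\nu(\ub)|\le\varepsilon$ for $\|\ub\|\le M$. Then
\[
 \sup_\R|\mu(\R)-\nu(\R)|\ll_q\frac\rho M+\varepsilon(MB)^q
 +\nu\{\|\vb\|>B\}+\frac1{MB}.
\]
\end{lem}

\begin{proof}
Put $\Delta=\mu-\nu$ and $D=\sup_\R|\Delta(\R)|$. Let $W$ be a random vector
whose coordinates are independent, each with the Fej\'er density
$(1-\cos Mx)/(\pi Mx^2)$. Its characteristic function vanishes outside
$[-M,M]^q$, and $\PP(\|W\|>h)\le2q/(Mh)$ for $h>0$.

By Fourier inversion, the convolutions of $\mu$ and $\nu$ with the law of $W$
have densities $f_\mu$ and $f_\nu$ with $|f_\mu-f_\nu|\le\varepsilon M^q$. Both
have integral $1$, so for every box $\R$,
\[
 |\E\,\Delta(\R-W)|=\Big|\int_\R(f_\mu-f_\nu)\Big|
 \le\int_{\mathbb R^q}\max(f_\nu-f_\mu,0)=:D^* .
\]
Bounding the last integrand by $\varepsilon M^q$ for $\|\vb\|\le2B$ and by
$f_\nu$ elsewhere, we get
\begin{equation}\label{Dstar}
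 D^*\le\varepsilon(4MB)^q+\nu\{\|\vb\|>B\}+\frac{2q}{MB}.
\end{equation}

It remains to remove the smoothing. Take $h=8q/M$, so that
$\PP(\|W\|>h)\le\frac14$. Given $\R$, move all its faces outwards by $h$ to get a
box $\R^+$, and inwards by $h$ to get a box $\R^-$, possibly empty. If
$\|W\|\le h$, then $\R^--W\subset\R\subset\R^+-W$. In each inclusion the
difference of the two sets is covered by $2q$ coordinate slabs of width $2h$, and
so has $\nu$-measure at most $4q\rho h$. Hence
\[
 \Delta(\R^--W)-4q\rho h\le\Delta(\R)\le\Delta(\R^+-W)+4q\rho h .
\]
If $\|W\|>h$, these inequalities hold trivially with $2D$ in place of $4q\rho h$.
Taking expectations gives $|\Delta(\R)|\le D^*+4q\rho h+D/2$. Thus
$D\le2D^*+8q\rho h$, and the lemma follows from \eqref{Dstar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Apply Lemma \ref{lem smooth} to $\mu=\Phi_T$ and $\nu=\Phrand$, with $q=2J$,
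$B=K$ and $M=c\sqrt{K/\log G}$. By Proposition \ref{pro fourier} and Lemma
\ref{lem density} we may take $\varepsilon\ll K^{-4J}$ and
$\rho\ll1/\sqrt{\log G}$. Lemma \ref{lem coeff} shows that
$\E|\log L_j(\sigma,\X)|^2\ll\log G$, so $\nu\{\|\vb\|>K\}\ll K^{-2}\log G$ by
Chebyshev's inequality. By \eqref{K} we have $\log G\ll K$ and
$1\ll M\le\sqrt K$. Therefore
\[
 \D(\sigma_T)\ll\frac1{M\sqrt{\log G}}+\frac{(MK)^{2J}}{K^{4J}}
 +\frac{\log G}{K^2}+\frac1{MK}
 \ll\frac1{\sqrt K}\ll\sqrt{\frac{G(T)\log\log T}{\log T}} . \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Es} C.-G. Esseen, \emph{Fourier analysis of distribution functions. A
mathematical study of the Laplace--Gaussian law}, Acta Math. \textbf{77} (1945),
1--125.

\bibitem{GS} A. Granville and K. Soundararajan, \emph{Extreme values of
$|\zeta(1+it)|$}, in: The Riemann zeta function and related themes, Ramanujan
Math. Soc. Lect. Notes Ser. \textbf{2} (2006), 65--80.

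\bibitem{HL} J. Ha and Y. Lee, \emph{The $a$-values of the Riemann zeta function
near the critical line}, J. Math. Anal. Appl. \textbf{464} (2018), 838--863.

\bibitem{HM} G. Harman and K. Matsumoto, \emph{Discrepancy estimates for the
value-distribution of the Riemann zeta-function, IV}, J. London Math. Soc. (2)
\textbf{50} (1994), 17--24.

\bibitem{HK} C. Heuberger and S. Kropf, \emph{Higher dimensional quasi-power
theorem and Berry--Esseen inequality}, arXiv:1609.09599.

\bibitem{LL} Y. Lamzouri and Y. Lee, \emph{The number of zeros of linear
combinations of $L$-functions near the critical line}, arXiv:2010.10490.

\bibitem{LLR} Y. Lamzouri, S. Lester and M. Radziwi\l\l, \emph{Discrepancy bounds
for the distribution of the Riemann zeta-function and applications}, J. Anal.
Math. \textbf{139} (2019), 453--494.

\bibitem{LN} Y. Lamzouri and K. Nath, \emph{Real zeros of $L'(s,\chi_d)$},
arXiv:2511.02774.

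\bibitem{Lee} Y. Lee, \emph{Discrepancy bounds for the distribution of
$L$-functions near the critical line}, arXiv:2304.03415.

\bibitem{Mi} M. Mine, \emph{Probability density functions attached to random
Euler products for automorphic $L$-functions}, arXiv:2011.07504.

\bibitem{Ou} F. Ouimet, \emph{Poisson--Dirichlet statistics for the log-modulus
of the Riemann zeta function on expanding intervals near the critical line},
arXiv:2610.22821.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function},
2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
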